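\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}

\title{Exact Nash Equilibria for Major Minor LQG Mean Field Games
with Partial Observations of All Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discounted major minor LQG mean field games are considered in which the major
agent observes its own state in noise, and each minor agent privately observes
its own state and that of the major agent in noise. Earlier work asserts the
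existence of $\epsilon$-Nash equilibria within linear control laws, provided
certain consistency equations are solvable, and leaves the finite population
game open. In this paper an \emph{exact} Nash equilibrium is shown to exist,
for finite and infinite populations, under two conditions on the data: a
frequency domain monotonicity condition, and a bound on the product of the
major agent's coupling to the population and the visibility of its control. The
equilibrium laws are affine and are optimal against all nonlinear deviations.
The infinite population laws are $O(N^{-2})$-Nash for $N$ minor agents with the
limiting type proportions, and this rate is optimal. Examples show that neither
condition can be removed, that the second is sharp up to a constant factor, and
that the laws given by the Separation Principle need not be $\epsilon$-Nash.
\end{abstract}

\section{Introduction}

Mean field game (MFG) theory \cite{HCM,LL} replaces a game among many weakly
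coupled agents by a limit problem whose solution is an approximate equilibrium
of the finite game. The linear quadratic Gaussian (LQG) case with one major
agent and $N$ minor agents is solved under complete observations in
\cite{Huang}, and by a variational method in \cite{FJC}. Minor agents who
observe the major agent in noise are studied in \cite{CK} and, for nonlinear
systems, in \cite{SC}. In \cite{FC} all agents have partial observations.
Theorem~3 of that paper states that, if a set of consistency equations has a
unique solution, then laws built from finite dimensional Kalman filters form an
$\epsilon$-Nash equilibrium within linear laws for all large $N$. No rate is
given, and the appendix of \cite{FC} lists the finite population game as an
open problem.

Two effects make this game difficult. First, each minor agent must estimate the
average of the other agents' estimates, as in \cite{Townsend}. Second, the
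major agent's control enters the minor agents' observations, so it determines
their filters and can be used to mislead them. The construction in \cite{FC}
omits both effects (see Observation~\ref{obs:average} and
Proposition~\ref{prop:signal}). Both are treated in \cite{Bab} for finite
horizon LQG games. There equilibria are characterized as fixed points in
impulse responses, any fixed point is shown to withstand all square integrable
deviations, and fixed points are computed numerically. For a finite horizon
major minor game with exogenous observations and no recall, \cite{ZZY} proves
existence and uniqueness under a small gain condition, together with an
$O(N^{-1/2})$-Nash property. Without a major agent, exact decentralized
equilibria are given in \cite{WZFL}, and an $O(N^{-1})$ bound against fully
informed deviations in \cite{HY}. We know of no existence theorem for the game
of \cite{FC} that accounts for both effects. The contributions of this paper
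are the following.
\begin{itemize}
\item An exact Nash equilibrium exists for every $N\le\infty$ at which a
monotonicity condition holds, provided $|H_0|\chi\le\kappa$. Here $H_0$ couples
the major agent to the population, $\chi$ measures how visible its control is
to one minor agent, and $\kappa$ does not depend on $N$. Solvability of the
consistency equation is proved, deviations may be nonlinear, and the states
have bounded second moments without discounting. Under a stronger bound the
equilibrium is locally unique and converges at rate $1/N$, up to the error in
the type proportions (Theorem~\ref{thm:main}).
\item Any bounded affine equilibrium of the infinite population game is
$O(N^{-2})$-Nash, up to the squared error in the type proportions. This needs
neither of the two conditions (Theorem~\ref{thm:eps}), and the exponent is
optimal (Proposition~\ref{prop:rate}).
\item Existence without further hypotheses is false. The monotonicity condition
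gives the exact threshold in a scalar family (Proposition~\ref{prop:mono}).
There are also monotone games with $|H_0|\chi<3.5$ and arbitrarily small $H_0$
that have no affine equilibrium for any $N$, although the consistency equations
of \cite{FC} are uniquely solvable (Proposition~\ref{prop:signal}).
\end{itemize}
Our first order conditions follow the variational approach of \cite{FJC,ZZY},
and the signalling term in them is a form of the information wedge of
\cite{Bab}. The monotonicity condition is modelled on \cite{Rosen}, and the
weighted estimate of Lemma~\ref{lem:linear} uses the device of \cite{CT}.

Section~\ref{sec:model} describes the systems, Section~\ref{sec:solution}
constructs the equilibria, Section~\ref{sec:examples} contains the examples,
and Section~\ref{sec:conclusions} concludes.

\section{Major Minor LQG Systems with Partial Observations}\label{sec:model}

\subsection{Dynamics}
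The model is that of \cite{FC}. Agent $0$ is the major agent and has type $0$.
Each minor agent $i$, $1\le i\le N$, has a type $k\in\{1,\dots,K\}$. Every type
is present, and $\pi^N_k$ is the proportion of type $k$. The states satisfy
\begin{align}
dx_0&=(A_0x_0+B_0u_0)\,dt+D_0\,dw_0,\\
dx_i&=(A_kx_i+B_ku_i+Gx_0)\,dt+D\,dw_i .
\end{align}

\subsection{Cost Functionals}
Let $\rho>0$, $Q_0,Q\ge0$ and $x^{(N)}=\frac1N\sum_{i=1}^Nx_i$. The costs are
\begin{align}
J_0&=\E\int_0^\infty e^{-\rho t}\big(|x_0-H_0x^{(N)}-\eta_0|_{Q_0}^2+|u_0|^2\big)dt,\\
J_i&=\E\int_0^\infty e^{-\rho t}\big(|x_i-H_1x_0-H_2x^{(N)}-\eta|_{Q}^2+|u_i|^2\big)dt .
\end{align}
Positive definite control weights reduce to this form by a change of
coordinates. We write $L^2_\rho$ for the space of processes with
$\nm f_\rho^2=\E\int_0^\infty e^{-\rho t}|f|^2dt<\infty$, and
$\langle\cdot,\cdot\rangle_\rho$ for its inner product.

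\subsection{Observation Processes}
With the nonsingular noise intensities normalized, the observations are
\begin{equation}
dy_0=l_0^1x_0\,dt+dv_0,\qquad dy_i=(l_k^1x_i+l_k^2x_0)\,dt+dv_i .
\end{equation}

\begin{assumption}\label{ass:noise}
The $w_i$ and $v_i$ are standard Wiener processes. The initial states are
centered Gaussian, with covariances depending only on the type. All of these
are independent, and $\pi^N\to\pi^\infty$.
\end{assumption}

\begin{assumption}\label{ass:stab}
For $0\le k\le K$ the pair $(l_k^1,A_k)$ is detectable, $A_k$ has no eigenvalue
of real part $\rho/2$, and the equation
\[
\rho\Pi_k=\Pi_kA_k+A_k^T\Pi_k-\Pi_kB_kB_k^T\Pi_k+Q_k\qquad(Q_k:=Q\text{ for }k\ge1)
\]
has a solution $\Pi_k\ge0$ such that $A_k-B_kF_k$ is Hurwitz, where
$F_k=B_k^T\Pi_k$. For $k\ge1$ the pair $(A_k,D)$ is stabilizable.
\end{assumption}

An agent knows its own control and can subtract its effect from $y_i$. This
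gives
\[
z_i(t)=y_i(t)-\int_0^tl_k^1\int_0^se^{A_k(s-s')}B_ku_i(s')\,ds'\,ds .
\]
The process $z_0$ depends on no control, and $z_i$, $i\ge1$, depends only on
$u_0$. A \emph{control law} is a nonanticipative functional of $z_i$. Under
such a law $y_i$ and $z_i$ generate the same filtration; this is the usual way
to exclude feedback loops that cannot be solved causally \cite{Wonham}. A law
is \emph{admissible} if the agent's state and control lie in $L^2_\rho$. It is
\emph{affine} if
\[
u_i(t)=a(t)+\int_0^t\ph(t,s)\,dz_i(s)
\]
with deterministic, locally square integrable $a$ and $\ph$. An \emph{affine
profile} assigns one affine law to each type. It is \emph{bounded} if
$\sup_s\int_s^{s+1}\E(|x_i|^2+|u_i|^2)\,dt<\infty$ for all $i$.

A profile is \emph{$\epsilon$-Nash} if no agent can lower its cost by more than
$\epsilon$ with any admissible law, the laws of the others being fixed. It is
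\emph{Nash} if this holds with $\epsilon=0$.

In the game with $N=\infty$, the average $x^{(N)}$ is replaced by
$\sum_k\pi_k^\infty\bar x_k$. Here $\bar x_k$ is the conditional mean, given
$(x_0(0),w_0,v_0)$, of the state of an agent who follows the law of type $k$.
We treat all $N$ together by setting $(\tau,\pi)=(1/N,\pi^N)$ for finite $N$
and $(\tau,\pi)=(0,\pi^\infty)$ for $N=\infty$. We also put
$d_N=1/N+|\pi^N-\pi^\infty|$.

\section{Estimation and Control Solutions}\label{sec:solution}

\subsection{State and Mean Field Evolution}
Fix matrices $O_k$ such that $A_k-O_kl_k^1$ is Hurwitz, taking $O_k=0$ when
$A_k$ is Hurwitz. We change the control variable to $\al_i=u_i+F_k\hat x_i$,
where
\[
d\hat x_i=(A_k\hat x_i+B_ku_i)\,dt+O_k(dy_i-l_k^1\hat x_i\,dt),\qquad\hat x_i(0)=0 .
\]
Given $z_i$, this is an invertible causal linear transformation, so it
preserves laws and affine laws. The observer only serves to stabilize; it is
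not a conditional mean.

We identify a transfer function with the causal operator it defines, and put
\begin{gather*}
S_k=(sI-A_k+B_kF_k)^{-1}B_k,\qquad U_k=I-F_kS_k\qquad(0\le k\le K),\\
E_k=(sI-A_k+O_kl_k^1)^{-1}(G-O_kl_k^2)S_0,\qquad
T_k=(sI-A_k+B_kF_k)^{-1}(GS_0+B_kF_kE_k),\\
V_k=F_k(E_k-T_k),\qquad\Lambda_k=\big(l_k^2+l_k^1(sI-A_k)^{-1}G\big)S_0\qquad(1\le k\le K).
\end{gather*}
All of these except possibly $\Lambda_k$ are stable, and $E_k$ is the response
of $x_i-\hat x_i$ to $\al_0$. By linearity,
\begin{equation}\label{eq:states}
\begin{gathered}
x_0=\xi_0+S_0\al_0,\qquad u_0=\zeta_0+U_0\al_0,\\
x_i=\xi_i+T_k\al_0+S_k\al_i,\qquad u_i=\zeta_i+V_k\al_0+U_k\al_i,\qquad
dz_i=dz_i^0+(\Lambda_k\al_0)\,dt .
\end{gathered}
\end{equation}
Here $\xi_i,\zeta_i,z_i^0$ are the centered Gaussian processes obtained when
all $\al_j$ vanish, and $\xi_i,\zeta_i$ have bounded variances.

Let $X^*$ denote the adjoint of $X$ in $L^2_\rho$. For a stable transfer
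function it is the anticausal operator with symbol $X(\rho-s)^T$. Completing
the square with the Riccati equation gives
\begin{equation}\label{eq:square}
U_k^*U_k+S_k^*Q_kS_k=I .
\end{equation}
Moreover, $\det U_k(s)=\det(sI-A_k)/\det(sI-A_k+B_kF_k)$ has no zero on
$\operatorname{Re}s=\rho/2$, and $U_k(\infty)=I$. Hence there is $c_1>0$ with
\begin{equation}\label{eq:coercive}
\nm{U_k\delta}_\rho\ge c_1\nm\delta_\rho\qquad(\delta\in L^2_\rho).
\end{equation}

To describe an affine profile, take one representative agent of each type and
index it by $k$. Let $\mc H_0$ be the closed linear span in $L^2$ of the
constants and of $(x_0(0),w_0,v_0)$. Let $\mc H_k$ be the span of $\mc H_0$ and
of $(x_k(0),w_k,v_k)$. For $Y\in\mc H_k$ write $Y=\bar Y+\tilde Y$, where
$\bar Y$ is the projection on $\mc H_0$. The profile is then a process
$\al=(\al_0,\dots,\al_K)$ in which the entries of $\al_k(t)$ lie in $\mc H_k$.
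The mean field is $\bar x=\sum_{k\ge1}\pi_k\bar x_k$, and for finite $N$
\begin{equation}\label{eq:average}
x^{(N)}=\bar x+\tau\sum_{j=1}^N\tilde x_j ,
\end{equation}
where $\tilde x_j$ is a centered linear functional of the noises of agent $j$
alone.

\begin{remark}\label{obs:average}
Let $Y=\E[x_0(t)\mid z_k(s),\,s\le t]$. The filters of \cite{FC} rest on the
claim, in Observation~4 there, that the average estimation error
$x_0(t)-\bar Y$ has zero conditional mean given the agent's observations.
Taking the inner product with $Y$ would give $\E|Y|^2=\E|\bar Y|^2$, so
$\tilde Y=0$. Since $z_k$ contains the private noise $v_k$, this forces $Y$ to
be deterministic. The claim therefore fails whenever the observations carry
information on $x_0(t)$. For this reason we project on the whole observation
history and assume no finite dimensional filter.
\end{remark}

\paragraph{Norms and constants.}
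Put $|\al|^2=\sum_k\mu_k|\al_k|^2$, where $\mu_0=1$ and the $\mu_k>0$ are the
weights of Assumption~\ref{ass:mono} below. For a small $\beta\in(0,\rho]$,
fixed in Lemma~\ref{lem:linear}, define
\[
\nm f_{(a)}^2=\int_0^\infty e^{-\beta|t-a|}\,\E|f(t)|^2dt,\qquad
\nm f=\nm f_{(0)},\qquad\nm f_*=\sup_{a\ge0}\nm f_{(a)} .
\]
(Where Assumption~\ref{ass:mono} is not in force, take $\mu_k=1$ and any small
$\beta$.) Each $\nm\cdot_{(a)}$ is equivalent to $\nm\cdot$, and
$\nm f_\rho\le\nm f$. A convolution $X$ whose kernel is $O(e^{-\beta|t|})$ is
bounded in $\nm\cdot_{(a)}$ uniformly in $a$, and
$\sup_t\E|Xf(t)|^2\le C\nm f_*^2$. Consequently an affine profile is bounded if
and only if $\nm\al_*<\infty$.

A constant is \emph{structural} if it depends only on the following: $\rho$,
$K$ and the dimensions; the constants in Assumption~\ref{ass:mono};
exponential decay bounds for $A_k-B_kF_k$ and $A_k-O_kl_k^1$; and upper bounds
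for the initial covariances and for
$A_k$, $B_k$, $D_0$, $D$, $G$, $Q_k$, $H_0$, $H_1$, $H_2$, $F_k$, $O_k$,
$O_kl_k^1$, $O_kl_k^2$. The letter $C$ denotes structural constants. Constants
$C'$ may depend on all the data, but not on $N$.

\subsection{Estimation by the Minor Agents}
Let $\mc N\subset\mc H_0$ be the closed span of the constants and of $z_0(t)$,
$t\ge0$. Fix $k\ge1$. For a deterministic $\ph\in L^2[0,t]$, let $Z(\ph)$ be
the component of $\int_0^t\ph\cdot dz_k^0$ orthogonal to $\mc N$, and let
$\br\ph$ be its standard deviation. The noise $v_k$ is independent of $\mc N$
and of the drift of $z_k^0$, so $\br\ph\ge\nm\ph_{L^2}$.

The \emph{visibility} $\chi$ is the least constant such that
\begin{equation}\label{eq:chi}
\Big|\int_0^t\ph\cdot\Lambda_k\delta\,ds\Big|\le\chi\,\br\ph\,\nm\delta_{L^2[0,t]}
\end{equation}
for all $k\ge1$, all $t$, and all deterministic $\ph,\delta$. It bounds the
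signal to noise ratio with which a minor agent can detect a deviation by the
major agent. The next lemma is proved in the Appendix.

\begin{lemma}[Bounds on the Visibility]\label{lem:chi}
Let Assumptions~\ref{ass:noise} and~\ref{ass:stab} hold.
\begin{enumerate}
\item[(a)] $\chi<\infty$, and $\E\big(\int_0^t\ph\cdot dz_k^0\big)^2\le C'(1+t)\br\ph^2$.
\item[(b)] If $A_1,\dots,A_K$ are Hurwitz, then
$\chi\le\max_k\sup_\omega|\Lambda_k(i\omega)|$.
\item[(c)] If $B_0=D_0X$ for some matrix $X$, then
$\chi^2\le\sup_\omega\big(|XU_0(i\omega)|^2+|l_0^1S_0(i\omega)|^2\big)$,
whatever the minor agents' observation matrices are.
\end{enumerate}
\end{lemma}

For a process $w$ with entries in $\mc N$, put
$dz_k^w=dz_k^0+(\Lambda_kw)\,dt$. If $Y=a+\int_0^t\ph\cdot dz_k^w$ with $a$
constant, then
\begin{equation}\label{eq:Z}
Y-Z(\ph)\in\mc N,\qquad\text{and hence}\qquad\E Y^2\ge\br\ph^2 .
\end{equation}
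These variables $Y$ therefore form a closed subspace of $\mc H_k$. Let
$P_k^w(t)$ be the orthogonal projection on it. By joint Gaussianity, $P_k^w(t)$
is conditional expectation given $z_k^w$ up to time $t$. Define $P_0(t)$ from
$z_0$ in the same way. The operator $P^w=(P_0,P_1^w,\dots,P_K^w)$ acts on
processes pointwise in $t$.

Given $\al_k$, define a kernel $\ph[\al_k](t,\cdot)$ row by row: project each
entry of $\al_k(t)$ on the closed space $\{Z(\ph):\ph\in L^2[0,t]\}$ and take
the corresponding $\ph$. For kernels we define $\nm\ph_{(a)}$, $\nm\ph$ and
$\nm\ph_*$ by using $\br{\ph(t,\cdot)}^2$, summed over the rows, in place of
$\E|f(t)|^2$. The map $\al\mapsto\ph[\al]=(\ph[\al_k])_{k\ge1}$ is linear, does
not depend on $w$, and does not increase any of these norms. By \eqref{eq:Z},
if $\al_k=P_k^w\al_k$, then $\ph[\al_k]$ is the kernel of $\al_k$ with respect
to $z_k^w$.

When $\al_0$ changes by $\delta$, a law with kernel $\ph$ reacts by
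\[
(\Theta_\ph\delta)(t)=\int_0^t\ph(t,s)(\Lambda_k\delta)(s)\,ds .
\]

\begin{lemma}[Dependence on the Major Agent's Control]\label{lem:info}
The operator $\Theta_\ph$ has norm at most $\chi\nm\ph_*$ for both $\nm\cdot$
and $\nm\cdot_\rho$. Furthermore,
\begin{align}
\nm{\Theta_\ph^*g}_{(a)}&\le\chi\min\Big\{\nm\ph_*\nm g_{(a)},\
\rho^{-1/2}\nm\ph_{(a)}\sup_t(\E|g(t)|^2)^{1/2}\Big\},\label{eq:adjoint}\\
\nm{(P^w-P^{w'})f}&\le\chi\nm f_*\nm{w-w'}.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, $\Theta_\ph$ has a kernel $\Theta(t,s)$ whose rows satisfy
$\theta(t)^2:=\int_0^t|\Theta(t,s)|_F^2\,ds\le\chi^2\br{\ph(t,\cdot)}^2$, where
$|\cdot|_F$ is the Frobenius norm. Thus
$\E|\Theta_\ph\delta(t)|^2\le\theta(t)^2\int_0^t\E|\delta|^2ds$. For
$b\in\{\beta,\rho\}$, Fubini's theorem gives
\begin{equation}\label{eq:hardy}
\int_0^\infty e^{-bt}\theta(t)^2\int_0^t\E|\delta|^2ds\,dt
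\le\sup_s\int_s^\infty e^{-b(t-s)}\theta(t)^2dt\ \int_0^\infty e^{-bs}\E|\delta|^2ds .
\end{equation}
This proves the first claim.

Next, $\Theta_\ph^*g(s)=\int_s^\infty e^{-\rho(t-s)}\Theta(t,s)^Tg(t)\,dt$. The
weight $\varpi(t)=e^{-\beta|t-a|}$ satisfies
$\varpi(s)\le e^{\rho(t-s)}\varpi(t)$ for $s\le t$. By the Cauchy--Schwarz
inequality,
\[
\Big|\int_0^\infty\varpi\,\E[\delta\cdot\Theta_\ph^*g]\,ds\Big|
\le\int_0^\infty(\varpi\,\E|g|^2)^{1/2}\,\theta\,\Delta\,dt,\qquad
\Delta(t)^2=\int_0^te^{-\rho(t-s)}\varpi(s)\E|\delta(s)|^2ds .
\]
We have $\int\theta^2\Delta^2\le\chi^2\nm\ph_*^2\nm\delta_{(a)}^2$ and
$\int\Delta^2=\nm\delta_{(a)}^2/\rho$. These give the two bounds in
\eqref{eq:adjoint}.

For \eqref{eq:gap}, fix $t$ and $k\ge1$, and write $P=P_k^w(t)$ and
$P'=P_k^{w'}(t)$. Put $\varepsilon^2=\chi^2\int_0^t\E|w-w'|^2ds$. Let
$Y=a+\int\ph\cdot dz_k^w$, and let $Y'$ be the same expression with $w'$. By
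\eqref{eq:chi} and \eqref{eq:Z},
$\E(Y-Y')^2\le\varepsilon^2\br\ph^2\le\varepsilon^2\E Y^2$. Hence $(I-P')P$ has
norm at most $\varepsilon$. By symmetry, so do $(I-P)P'$ and its adjoint
$P'(I-P)$. As in \cite{Kato}, write
\[
P-P'=(I-P')P-P'(I-P).
\]
The two terms act on orthogonal subspaces and have orthogonal ranges, so $P-P'$
has norm at most $\varepsilon$. Now apply \eqref{eq:hardy} with
$\theta^2=\E|f|^2$ and $\delta=w-w'$.
\end{proof}

\subsection{The Consistency Equation}
Put $T=\sum_k\pi_kT_k$, $W=S_0-H_0T$ and $Q^\tau=(I-\tau H_2)^TQ$. With the
states given by \eqref{eq:states}, define
\begin{align*}
e_0&=x_0-H_0\bar x-\eta_0,&\mc A_0(\al)&=U_0^*u_0+W^*Q_0e_0,\\
e_k&=x_k-H_1x_0-H_2(\bar x+\tau\tilde x_k)-\eta,&\mc A_k(\al)&=U_k^*u_k+S_k^*Q^\tau e_k .
\end{align*}
The map $\mc A$ is affine. We write $\mc A(\al)=\al-\mc L\al-f$ with $\mc L$
linear. The \emph{signalling term} is
\[
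q(\al)=\sum_{k\ge1}\pi_k\,\Theta_{\ph[\al_k]}^*\,g_k(\al),\qquad
g_k(\al)=S_k^*H_0^TQ_0e_0 .
\]
We regard it as a vector whose only nonzero component has index $0$. The maps
$\mc L$, $f$ and $q$ are polynomial in $(\tau,\pi)$.

\begin{proposition}[Consistency Equation]\label{prop:foc}
Under Assumptions~\ref{ass:noise} and~\ref{ass:stab}, for each $N\le\infty$ the
bounded affine Nash equilibria are exactly the solutions of
\begin{equation}\label{eq:main}
\al=P^{\al_0}\big(\mc L\al+f+q(\al)\big),\qquad\nm\al_*<\infty .
\end{equation}
Under any bounded affine profile, no agent can gain more than
$C'\nm{P^{\al_0}(\mc A(\al)-q(\al))}_\rho^2$ by deviating.
\end{proposition}

\begin{proof}
Let one agent, of type $k$, change its $\al_i$ by a process $\delta$ that is
adapted to $z_i$ and not necessarily affine. Its state and control change by
$S_k\delta$ and $U_k\delta$. Since $\delta=U_k\delta+F_kS_k\delta$, the
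deviation is admissible exactly when $\delta\in L^2_\rho$.

\emph{Minor agent.} No other agent's observations change, so the agent's
tracking error changes by $(I-\tau H_2)S_k\delta$. The terms $\tilde x_j$,
$j\ne i$, in \eqref{eq:average} are centered and independent of $\delta$. The
cost therefore changes by
\[
2\langle\delta,\mc A_k(\al)\rangle_\rho+\nm{U_k\delta}_\rho^2
+\nm{Q^{1/2}(I-\tau H_2)S_k\delta}_\rho^2 .
\]

\emph{Major agent.} Each minor agent of type $k$ reacts by
$\Theta_{\ph[\al_k]}\delta$, which lies in $L^2_\rho$ by Lemma~\ref{lem:info}.
The tracking error changes by
$\Gamma\delta:=(W-H_0\sum_k\pi_kS_k\Theta_{\ph[\al_k]})\delta$. All the
$\tilde x_j$ are independent of $\delta$, so the cost changes by
\[
2\langle\delta,\mc A_0(\al)-q(\al)\rangle_\rho+\nm{U_0\delta}_\rho^2
+\nm{Q_0^{1/2}\Gamma\delta}_\rho^2 .
\]

In both cases $\delta$ is adapted, so the gradient may be replaced by its
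conditional expectation, which is the corresponding component of
$P^{\al_0}(\mc A(\al)-q(\al))$. The profile is Nash if and only if this
vanishes, and \eqref{eq:coercive} gives the bound on the gain. Finally, a
process $\al$ with $\nm\al_*<\infty$ comes from an affine profile if and only
if $\al=P^{\al_0}\al$. The kernels are then locally square integrable because
$\nm\ph_{L^2}\le\br\ph$, and similarly for $z_0$.
\end{proof}

Every term of $\mc A$ applies a causal operator and then an anticausal one.
Hence $\mc L$ is the restriction to $[0,\infty)$ of a convolution with an
exponentially decaying kernel. On $\bar\al$ the symbol of $I-\mc L$ is the
block matrix $\mathbf A(s)$, and on $\tilde\al_k$ it is $\mathbf B_k(s)$,
where, for $k,l\ge1$,
\begin{align*}
\mathbf A_{00}&=U_0^*U_0+W^*Q_0W,\qquad\mathbf A_{0l}=-\pi_lW^*Q_0H_0S_l,\\
\mathbf A_{k0}&=U_k^*V_k+S_k^*Q^\tau(T_k-H_1S_0-H_2T),\\
\mathbf A_{kl}&=\delta_{kl}(U_k^*U_k+S_k^*Q^\tau S_k)-\pi_lS_k^*Q^\tau H_2S_l,\\
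\mathbf B_k&=U_k^*U_k+S_k^*Q^\tau(I-\tau H_2)S_k .
\end{align*}
By \eqref{eq:square}, the row $(\mc L_{00},\dots,\mc L_{0K})$ has norm at most
$C|H_0|$.

\begin{assumption}[Monotonicity]\label{ass:mono}
There are $c>0$ and $\Omega=\operatorname{diag}(\mu_0I,\dots,\mu_KI)>0$, with
$\mu_0=1$, such that for all real $\omega$ and all $k\ge1$
\[
\operatorname{Re}\,\Omega\mathbf A(i\omega)\ge c\,\Omega,\qquad
\operatorname{Re}\,\mathbf B_k(i\omega)\ge cI .
\]
Here $\operatorname{Re}$ denotes the Hermitian part.
\end{assumption}

\begin{remark}
This is a condition on finitely many rational matrices. If it holds for
$N=\infty$, it holds with $c/2$ for all large $N$. If $A_1,\dots,A_K$ are
Hurwitz, it does not involve the observation matrices. If $H_0=0$, then
$\mathbf A$ is block triangular with $\mathbf A_{00}=I$. Scaling down
$\mu_1,\dots,\mu_K$ then reduces the condition to the minor agents' blocks,
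which equal the identity when $H_2=0$. So for any $H_1$ and $G$ it holds for
all $N$ at once when $H_0$ and $H_2$ are small. Smallness is not necessary; see
Proposition~\ref{prop:mono}.
\end{remark}

\begin{lemma}[Frozen Information]\label{lem:linear}
Under Assumptions~\ref{ass:noise}--\ref{ass:mono} there is a structural
$\beta\in(0,\rho]$ with the following property. Let $w$ have entries in
$\mc N$, and let $\nm w,\nm h<\infty$. Then $\al=P^w(\mc L\al+h)$ has a unique
solution with $\nm\al<\infty$, and
\[
\nm\al_{(a)}\le(2/c)\nm h_{(a)}\qquad\text{for all }a\ge0 .
\]
The same holds for the deterministic equation $\al=\mc L\al+h$, and for the
equation $\al_0=P_0(\mc L_{00}\al_0+h)$, whose solution we denote by $\mc Rh$.
If $\al$ and $\al'$ correspond to $(w,h)$ and $(w',h')$, then
\begin{equation}\label{eq:diff}
\nm{\al-\al'}\le C\big(\nm{h-h'}+\chi\nm{h'}_*\nm{w-w'}\big).
\end{equation}
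\end{lemma}

\begin{proof}
By Plancherel's theorem, $I-\mc L$ is coercive with constant $c$ for the
unweighted norm $(\int\E|\al|^2dt)^{1/2}$. Conjugation by $e^{-\beta|t-a|/2}$
changes the kernel $\mc L(t-s)$ by at most $|\mc L(t-s)|(e^{\beta|t-s|/2}-1)$.
Choose $\beta$ smaller than $\rho$ and than the decay rates of all the stable
kernels, and so small that
\[
\int_{\mathbb R}|\mc L(t)|(e^{\beta|t|/2}-1)\,dt\le c/2 .
\]
Then $I-\mc L$ is coercive with constant $c/2$ in every $\nm\cdot_{(a)}$. Since
$P^w$ acts pointwise in time, it is an orthogonal projection for each of these
norms. The Lax--Milgram theorem on its range gives existence, uniqueness and
the bound. The two variants follow in the same way, on the subspace of
deterministic processes and on the range of $P_0$.

For \eqref{eq:diff}, put $b=(P^w-P^{w'})(\mc L\al'+h')$. By \eqref{eq:gap},
$\nm b\le C\chi\nm{h'}_*\nm{w-w'}$. The process $\al-\al'-b$ solves the
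equation with projection $P^w$ and forcing $\mc Lb+h-h'$, and the bound already
proved applies to it.
\end{proof}

\subsection{Equilibria}

\begin{theorem}[Exact Nash Equilibria]\label{thm:main}
Let Assumptions~\ref{ass:noise} and~\ref{ass:stab} hold, and put
$\sigma=|H_0|\chi(1+\chi)$. There is a structural $\kappa>0$ such that the
following statements hold for every $N\le\infty$ at which
Assumption~\ref{ass:mono} holds.
\begin{enumerate}
\item[(i)] If $|H_0|\chi\le\kappa$, the game has a bounded affine Nash
equilibrium $\al^N$. Each of its laws is optimal among all admissible laws, and
\[
\sup_{t\ge0}\,\max_i\,\E|x_i(t)|^2\le C(1+|\eta_0|^2+|\eta|^2).
\]
\item[(ii)] If $\sigma\le\kappa$, then $\al^N$ is the only bounded affine Nash
equilibrium with $\sigma\nm{\al-\E\al}_*\le\sqrt\kappa$.
\item[(iii)] If $\sigma\le\kappa$ and Assumption~\ref{ass:mono} also holds at
$N=\infty$ with the same constants, then $\nm{\al^N-\al^\infty}\le C'd_N$. The
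states and controls converge in $L^2_\rho$ at the same rate.
\end{enumerate}
\end{theorem}

\begin{proof}
We solve \eqref{eq:main}, decreasing $\kappa\le1$ finitely many times. In Steps
1--4 we assume $\eta_0=\eta=0$. Then $f$ is centered, and there is a structural
$r\ge1$ with $(2/c)(\nm f_*+1)\le r$. From the definition of $g_k$,
\begin{equation}\label{eq:g}
\sup_t(\E|g_k(\al)(t)|^2)^{1/2}\le C|H_0|(1+\nm\al_*),\qquad
\nm{g_k(\al)-g_k(\al')}_{(a)}\le C|H_0|\nm{\al-\al'}_{(a)} .
\end{equation}
By \eqref{eq:adjoint}, for small $\kappa$,
\begin{equation}\label{eq:q}
\nm\al_*\le r\quad\Longrightarrow\quad\nm{q(\al)}_*\le C|H_0|\chi\,r(1+r)\le1 .
\end{equation}
Let $\mc K$ be the set of kernels $\ph=(\ph_1,\dots,\ph_K)$ with
$\nm\ph_*\le r$. It is convex, closed and bounded in the Hilbert space with
norm $\nm\ph$, and hence weakly sequentially compact.

\emph{Step 1: a truncated response of the major agent.} Let $\ph\in\mc K$, and
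let $w$ be centered, with entries in $\mc N$ and $\nm w<\infty$. Define
$\al^{\ph,w}$ by
\[
\al_0^{\ph,w}=w,\qquad
\al_k^{\ph,w}(t)=\int_0^t\ph_k(t,s)\,dz_k^w(s)
=\int_0^t\ph_k(t,s)\,dz_k^0(s)+(\Theta_{\ph_k}w)(t).
\]
By Lemma~\ref{lem:chi}(a),
$\E|\al_k^{\ph,w}(t)|^2\le C'\br{\ph_k(t,\cdot)}^2(1+t+\int_0^t\E|w|^2)$. Also
$\int_s^\infty e^{-\beta t}\br{\ph_k(t,\cdot)}^2dt\le Ce^{-\beta s}$. Fubini's
theorem gives
\begin{equation}\label{eq:tail}
\int_{t_1}^\infty e^{-\beta t}\E|\al_k^{\ph,w}|^2dt
\le C'e^{-\beta t_1}+C'\int_0^\infty e^{-\beta\max(s,t_1)}(1+\E|w(s)|^2)\,ds .
\end{equation}
The right side is finite, does not depend on $\ph\in\mc K$, and tends to $0$ as
$t_1\to\infty$.

In the Hilbert space of centered processes with entries in $\mc H_0$ and norm
$\nm\cdot$, let $\mc C$ be the nearest point map onto the closed convex set
$\{\nm q_*\le1\}$. It is $1$-Lipschitz. Put
\[
q^{\ph,w}=\mc C\Big(\sum_{k\ge1}\pi_k\Theta_{\ph_k}^*g_k(\al^{\ph,w})\Big),\qquad
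\Phi_\ph(w)=\mc R\Big(\sum_{k\ge1}\mc L_{0k}\al_k^{\ph,w}+f_0+q^{\ph,w}\Big).
\]
Then $\Phi_\ph(w)$ is centered and has entries in $\mc N$. We bound the
Lipschitz constant in $w$ using Lemma~\ref{lem:info}. The first sum in
$\Phi_\ph$ contributes at most $C|H_0|\chi$. The process $e_0$ has Lipschitz
constant $C(1+|H_0|\chi)$, so $q^{\ph,w}$ contributes at most
$C|H_0|\chi(1+|H_0|\chi)$. For small $\kappa$, therefore, $\Phi_\ph$ is a
$\frac12$-contraction. Let $w_\ph$ be its fixed point, and put
$q_\ph=q^{\ph,w_\ph}$.

\emph{Step 2: a map of $\mc K$ into itself.} By Lemma~\ref{lem:linear}, the
equation
\begin{equation}\label{eq:frozen}
\al=P^{w_\ph}(\mc L\al+f+q_\ph)
\end{equation}
has a unique solution, and $\nm\al_*\le r$. The solution is centered, because
its mean solves $\E\al=\mc L\E\al$. Define $\Psi(\ph)=\ph[\al]\in\mc K$.

\emph{Step 3: compactness.} Let $\ph^n\to\ph$ weakly in $\mc K$. We show that
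$\Psi(\ph^n)\to\Psi(\ph)$ in norm. For each $t_1$, the convergence
$\ph^n\to\ph$ is weak in $L^2([0,t_1]^2)$, since
$\nm\cdot_{L^2}\le\br\cdot$.

Fix $w$, and let $\psi$ be the drift of $\bar z_k^w$. Then
$\bar\al_k^{\ph,w}(t)=\int_0^t\ph_k(t,s)\psi(s)\,ds$. The linear map
$\ph_k\mapsto S_k(1_{[0,t_1]}\bar\al_k^{\ph,w})$ is an integral operator on
$L^2([0,t_1]^2)$. Its kernel, a product of the impulse response of $S_k$ and
$\psi$, is square integrable. So this map is Hilbert--Schmidt and takes weakly
convergent sequences to norm convergent ones. Together with \eqref{eq:tail},
this gives
\[
\nm{S_k\bar\al_k^{\ph^n,w}-S_k\bar\al_k^{\ph,w}}\to0 .
\]
Next fix $g$ with $\nm g<\infty$. The kernel of $\Lambda_k$ is locally bounded,
so $\ph_k\mapsto\Theta_{\ph_k}^*(1_{[0,t_1]}g)$ is Hilbert--Schmidt in the same
way. The operators $\Theta_{\ph_k^n}^*$ are uniformly bounded by
\eqref{eq:adjoint}. Hence $\nm{\Theta_{\ph_k^n}^*g-\Theta_{\ph_k}^*g}\to0$.

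Both $\mc L_{0k}\al_k$ and $e_0$ depend on $\al_k$ only through
$S_k\bar\al_k$. It follows that $q^{\ph^n,w}\to q^{\ph,w}$ and
$\Phi_{\ph^n}(w)\to\Phi_\ph(w)$ for each $w$. The Lipschitz bounds of Step~1
are uniform in $\ph$, so $w_{\ph^n}\to w_\ph$ and $q_{\ph^n}\to q_\ph$. By
\eqref{eq:diff}, the solutions of \eqref{eq:frozen} converge, and so
$\Psi(\ph^n)\to\Psi(\ph)$.

\emph{Step 4: the fixed point.} By Step~3, $\Psi$ is norm continuous and
$\Psi(\mc K)$ is norm compact. Schauder's theorem gives $\ph\in\mc K$ with
$\Psi(\ph)=\ph$. Let $w=w_\ph$, and let $\al$ solve \eqref{eq:frozen}. For
$k\ge1$ the process $\al_k$ is centered, lies in the range of $P_k^w$, and has
kernel $\ph_k$. Hence $\al_k=\al_k^{\ph,w}$. Component $0$ of \eqref{eq:frozen}
now reads $\al_0=\Phi_\ph(w)=w$. Thus $\al=\al^{\ph,w}$ and
$q_\ph=\mc Cq(\al)$. By \eqref{eq:q}, $\mc Cq(\al)=q(\al)$, so $\al$ solves
\eqref{eq:main}.

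\emph{Step 5: the means.} For general $\eta_0,\eta$, write
$\al=\al^\circ+\gamma$ with $\gamma=\E\al$. Neither $P^{\al_0}$ nor $\ph[\al]$
depends on $\gamma$. Therefore \eqref{eq:main} splits into the equation with
$\eta_0=\eta=0$ for $\al^\circ$, and the deterministic equation
\begin{equation}\label{eq:mean}
\gamma=\mc L\gamma+\E f+\sum_{k\ge1}\pi_k\Theta_{\ph[\al_k^\circ]}^*\,\E g_k(\gamma).
\end{equation}
Take $\al^\circ$ from Step~4. By \eqref{eq:adjoint} and \eqref{eq:g}, the last
term of \eqref{eq:mean} is affine in $\gamma$, with Lipschitz constant
$C|H_0|\chi$ in every $\nm\cdot_{(a)}$. For small $\kappa$,
Lemma~\ref{lem:linear} and the contraction principle give a unique solution
with $\nm\gamma<\infty$, and $\nm\gamma_*\le C(|\eta_0|+|\eta|)$. Now
Proposition~\ref{prop:foc} and \eqref{eq:states} prove (i).

\emph{Step 6: uniqueness and convergence.} Let $\al$ and $\al'$ be centered
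solutions of \eqref{eq:main} with $\eta_0=\eta=0$, for parameters $(\tau,\pi)$
and $(\tau',\pi')$ at distance $d$. Suppose that $\al'$ is the solution of
Step~4, so that $\nm{\al'}_*\le r$. Put
\[
h=f+q(\al),\qquad h'=f'+q'(\al')+(\mc L'-\mc L)\al',
\]
where primes on $f,q,\mc L$ refer to $(\tau',\pi')$. Then $\nm{h'}_*\le C$.
Write
\[
\Theta_\ph^*g-\Theta_{\ph'}^*g'=\Theta_\ph^*(g-g')+\Theta_{\ph-\ph'}^*g' ,
\]
and apply the first bound in \eqref{eq:adjoint} to the first term and the
second bound to the second. With \eqref{eq:g} this gives
\[
\nm{h-h'}\le C|H_0|\chi(1+\nm\al_*)\nm{\al-\al'}+Cd .
\]
Component $0$ of the two equations gives
$\nm{\al_0-\al_0'}\le C|H_0|\nm{\al-\al'}+\nm{h-h'}$. Substituting both bounds
in \eqref{eq:diff}, we obtain
\[
\nm{\al-\al'}\le C\sigma(1+\nm\al_*)\nm{\al-\al'}+C(1+\chi)d .
\]
Choose $\kappa$ so that $\kappa r\le\sqrt\kappa$ and
$C(\kappa+\sqrt\kappa)\le\frac12$. If $\sigma\le\kappa$ and
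$\sigma\nm\al_*\le\sqrt\kappa$, then $\nm{\al-\al'}\le C'd$.

For $d=0$, this bound and uniqueness in \eqref{eq:mean} prove (ii). For (iii),
subtract the two equations \eqref{eq:mean}. The difference $\gamma-\gamma'$
solves the linear part of \eqref{eq:mean} with a forcing term whose norm is at
most $C'(d+\nm{\al-\al'})$, by \eqref{eq:adjoint}. Hence
$\nm{\gamma-\gamma'}\le C'd$, and \eqref{eq:states} completes the proof.
\end{proof}

\begin{remark}
If $H_0=0$ or $\chi=0$, only monotonicity is needed, and uniqueness holds among
all bounded affine profiles. If $A_1,\dots,A_K$ are Hurwitz and
$\operatorname{range}B_0\subset\operatorname{range}D_0$, then by
Lemma~\ref{lem:chi}(c) the permitted size of $H_0$ is bounded below
independently of the minor agents' observation matrices.
\end{remark}

\begin{theorem}[$\epsilon$-Nash Property]\label{thm:eps}
Let Assumptions~\ref{ass:noise} and~\ref{ass:stab} hold, and let $\al$ be any
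bounded affine Nash equilibrium for $N=\infty$. Its laws form an
$\epsilon_N$-Nash equilibrium of the game with $N$ minor agents, where
\[
\epsilon_N\le C_\al\big(N^{-2}+|\pi^N-\pi^\infty|^2\big)
\]
and $C_\al$ does not depend on $N$.
\end{theorem}

\begin{proof}
For fixed laws, $\al$ and $P^{\al_0}$ do not depend on $N$. The process
$P^{\al_0}(\mc A(\al)-q(\al))$ is a polynomial in $(\tau,\pi)$ with
coefficients in $L^2_\rho$, and it vanishes at $(0,\pi^\infty)$. Its norm at
$(1/N,\pi^N)$ is therefore $O(d_N)$. Apply the last statement of
Proposition~\ref{prop:foc}.
\end{proof}

\section{Examples}\label{sec:examples}
In all the examples $K=1$, $G=0$, and $A_0,A_1$ are Hurwitz, so that $O_k=0$.
We write $\partial=d/dt$.

\begin{proposition}[Optimality of the Rate]\label{prop:rate}
The term $N^{-2}$ in Theorem~\ref{thm:eps} cannot be replaced by $o(N^{-2})$.
\end{proposition}

\begin{proof}
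Take scalar agents with $A_k=-1$, $B_k=Q_k=D_0=D=l_k^1=1$, $H_2=\frac12$ and
$H_0=H_1=l_1^2=\eta_0=\eta=0$. Let $\check x_i$ be the Kalman estimate of
$x_i$, and let $F(b)>0$ solve $F^2+(2+\rho)F=b$. The laws
$u_i=-F(1)\check x_i$ give $\bar x=0$ and form an equilibrium for $N=\infty$.
For finite $N$, a minor agent faces, up to an additive constant, the LQG
problem with state weight $b_N=(1-\frac1{2N})^2$. Completing the square shows
that its best gain is $(F(b_N)-F(1))^2\nm{\check x_i}_\rho^2$. This is of exact
order $N^{-2}$.
\end{proof}

\begin{proposition}[Need for Monotonicity]\label{prop:mono}
Take scalar agents with $A_k=-1$, $B_k=Q_k=1$, $l_1^2=H_2=0$,
$H_0=H_1=h\ge0$ and $\eta_0=\eta=1$. Then $\chi=0$, and the following hold for
every $N\le\infty$.
\begin{enumerate}
\item[(a)] If $h<2+\rho$, Assumption~\ref{ass:mono} holds, so a bounded affine
Nash equilibrium exists.
\item[(b)] If $h\ge2+\rho$, there is no bounded Nash equilibrium, affine or not.
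\item[(c)] If $h\ge2+\rho+\rho^2/4$, there is no Nash equilibrium in admissible
laws.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\Lambda_1=0$ and $S_0=S_1=S=1/(s+\lambda)$, where $\lambda>0$ and
$\lambda(\lambda+\rho)=2+\rho$. We have $\mathbf B_1=1$ and
$\mathbf A=I-hS^*S\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
Since $|S^*S(i\omega)|\le1/(2+\rho)$, (a) follows.

No $z_i$ depends on any control, so deviations provoke no reaction. In any
equilibrium, testing with deterministic deviations gives
\[
\E u_0+(1+\rho-\partial)^{-1}(\E x_0-h\E x^{(N)}-1)=0,\qquad
\E u_i+(1+\rho-\partial)^{-1}(\E x_i-h\E x_0-1)=0 .
\]
Since $\E u_j=(\partial+1)\E x_j$, the function
$y=\frac12\E(x_0+x^{(N)})$ satisfies
\[
-y''+\rho y'+(2+\rho-h)y=1,\qquad y(0)=0 .
\]
If $h=2+\rho$, no solution is bounded. If $h>2+\rho$, both characteristic roots
have positive real part. The only bounded solution of the differential equation
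is then a nonzero constant, which violates $y(0)=0$. If
$h\ge2+\rho+\rho^2/4$, both roots have real part $\rho/2$, and this constant is
the only solution in $L^2_\rho$.
\end{proof}

The last example isolates the signalling effect. Let $\rho=2$, and let
$\lambda\ge1$ be a parameter. All states lie in $\mathbb R^3$, with initial
covariance $\operatorname{diag}(18,0,0)$. The major agent has state
$x_0=(\theta,b,m)$, and
\begin{equation}\label{eq:example}
\begin{gathered}
d\theta=-\theta\,dt+\sqrt{360}\,dw_0,\qquad\dot b=-19b+u_0,\qquad\dot m=-m+u_0,\qquad dy_0=dv_0,\\
\dot x_i=-x_i+(0,0,1)^Tu_i,\qquad dy_i=(\theta+\lambda b)\,dt+dv_i .
\end{gathered}
\end{equation}
Let $m_i$ be the third coordinate of $x_i$, and let $m^{(N)}$ be the average of
the $m_i$. The running costs of the major agent and of minor agent $i$ are
\[
\Big(m-\frac{65}{\lambda}\,m^{(N)}-1\Big)^2+u_0^2
\qquad\text{and}\qquad396\,(m_i-\theta)^2+u_i^2 .
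\]
Thus the minor agents care only about $\theta$. The major agent cannot change
$\theta$, but it can disturb their measurement of it.

\begin{proposition}[Need for the Bound on $|H_0|\chi$]\label{prop:signal}
The games \eqref{eq:example} satisfy
Assumptions~\ref{ass:noise}--\ref{ass:mono} for all $N$, with structural
constants independent of $\lambda\ge1$. They have $|H_0|=65/\lambda$ and
$|H_0|\chi<3.5$. For no $N\le\infty$ is there a Nash equilibrium in admissible
affine laws. Moreover, every admissible affine profile fails to be
$\epsilon$-Nash for some $\epsilon>0$ independent of $N$.
\end{proposition}

\begin{proof}
The Riccati gains are $F_0=(0,0,\sqrt5-2)$ and $F_1=(0,0,18)$, and both closed
loops are Hurwitz. We have $T_1=V_1=0$ and $H_1S_0=0$. Hence $\mathbf B_1=1$,
and $\mathbf A$ is upper triangular with unit diagonal. Also
\[
|\mathbf A_{01}(i\omega)|\le\frac{65}{19(1+\sqrt5)}<1.2 ,
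\]
so Assumption~\ref{ass:mono} holds with $\Omega=I$ and $c=0.4$. Since
$\Lambda_1=\lambda(s+1)/\big((s+19)(s+\sqrt5-1)\big)$, Lemma~\ref{lem:chi}(b)
gives $\chi\le\lambda/19$.

Suppose that an affine equilibrium exists. The control $u_0$ depends only on
$v_0$, which is independent of all the other noises. The major agent's tracking
error is affine in $u_0$, so replacing $u_0$ by $\E u_0$ lowers $J_0$ by at
least $\nm{u_0-\E u_0}_\rho^2$. Hence $u_0$ is deterministic. Let $b^\circ$ be
the resulting path of $b$.

Each minor agent now faces a standard LQG problem for $m_i-\theta$. The filter
variance is constant and equal to $18$, because $-2\cdot18-18^2+360=0$. The
unique best response is
\[
u_i=-18(m_i-\hat\theta_i),\qquad
d\hat\theta_i=-19\hat\theta_i\,dt+18(dy_i-\lambda b^\circ dt),\qquad\hat\theta_i(0)=0 .
\]
An affine law is determined by the control it produces, so this is the agent's
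law. In particular $\E m_i=0$. A deterministic change $\delta$ in $u_0$ changes
each $m_i$ by $324\lambda(s+19)^{-3}\delta$.

Put $e=m-1$ and $\nu=65\cdot324=21060$. The major agent's first order condition
is
\[
u_0+(3-\partial)^{-1}e-\nu(21-\partial)^{-3}e=0,\qquad u_0=(\partial+1)e+1 .
\]
Applying $(3-\partial)(21-\partial)^3$ gives $p(1-\partial)e=3\cdot21^3$, where
\[
p(\zeta)=(\zeta^2-5)(\zeta+20)^3+\nu(\zeta+2)
=\zeta^5+60\zeta^4+1195\zeta^3+7700\zeta^2+15060\zeta+2120 .
\]
To one decimal, the first column of the Routh array of $p$ is
\[
1,\quad60,\quad1066.7,\quad6854.9,\quad14694.8,\quad2120 .
\]
So all roots of $p$ have negative real part. Every exponent of the homogeneous
equation $p(1-\partial)e=0$ then has real part greater than $1=\rho/2$, and
that equation has no nonzero solution in $L^2_\rho$. Hence $e$ equals the
positive constant $3\cdot21^3/p(1)$. This contradicts $e(0)=-1$.

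Finally, under a fixed affine profile the gain from a given deviation does not
depend on $N$. Indeed, $J_i$ does not involve $x^{(N)}$, and the private terms
in \eqref{eq:average} add to $J_0$ a constant that does not depend on $u_0$.
\end{proof}

Letting $\lambda\to\infty$ shows that the condition in
Theorem~\ref{thm:main}(i) cannot be replaced by a bound on $|H_0|$ alone, or by
a bound on $|H_0|\chi^a$ with $0<a<1$.

\begin{remark}
In \eqref{eq:example} the consistency equations of \cite{FC} have a unique
stabilizing solution. The minor agents' cost involves only $m_i-\theta$, and
$\theta$ is autonomous, so their Riccati equation gives the gain $18$
regardless of the other unknowns. What remains is one standard Riccati equation
and one offset equation for the major agent. All the extended system matrices
are Hurwitz. The hypotheses of \cite[Theorem~3]{FC} therefore hold, except for
Assumption~8 there, a controllability condition introduced to make a limiting
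error covariance positive definite. The laws of \cite{FC} are affine. By
Proposition~\ref{prop:signal} they stay a fixed distance from equilibrium as
$N\to\infty$.
\end{remark}

\begin{remark}
The deviation class in \cite[Theorem~3(iii)]{FC} allows the pooled observations
of all agents. No general $\epsilon$-Nash theorem holds for that class.
Consider \eqref{eq:example} with $H_0$ replaced by $0$. A minor agent who reads
$y_0$ and a second minor agent's measurement of $\theta$ has a strictly smaller
filter variance than is possible with one measurement. It thereby improves on
every law based on its own observations, by an amount that does not vanish as
$N\to\infty$. This is why our deviations use the agent's own observations.
\end{remark}

\section{Conclusions}\label{sec:conclusions}
The partially observed major minor LQG game has an exact affine Nash
equilibrium, for finite and infinite populations, when the cost coupling is
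monotone and $|H_0|\chi$ is small. Neither condition can be removed. The
infinite population laws are $O(N^{-2})$-Nash when the type proportions match,
and this order is attained. Three questions are not settled here: uniqueness
outside the region in Theorem~\ref{thm:main}(ii), the existence of non-affine
equilibria when $|H_0|\chi$ is large, and when the equilibrium laws have a
finite dimensional realization.

\appendix
\section{Proof of Lemma~\ref{lem:chi}}

(a) Consider the Kalman--Bucy filter for $dx=A_kx\,dt+D\,dw_k$,
$dy=l_k^1x\,dt+dv_k$, with the initial covariance of type $k$. Since $(A_k,D)$
is stabilizable and $(l_k^1,A_k)$ is detectable, its gain $M(t)$ converges to a
matrix $M_\infty$ for which $A_k-M_\infty l_k^1$ is Hurwitz
\cite[Chapter~4]{KS}. Hence $A_k-M(t)l_k^1$ is uniformly exponentially stable.

Apply this filter to $z_k$. By linearity its residual $z'$ satisfies
$dz'=dI+(Lx_0)\,dt$. Here $I$ is a standard Wiener process independent of
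$\mc H_0$, and $Lx_0=l_k^2x_0+l_k^1\varepsilon$, where
\[
\dot\varepsilon=(A_k-M(t)l_k^1)\varepsilon+(G-M(t)l_k^2)x_0,\qquad\varepsilon(0)=0 .
\]
Thus $LS_0$ is bounded on $L^2(0,\infty)$, and $L\xi_0$ has bounded variance.

The map $z_k\mapsto z'$ is causal, linear and causally invertible. So for each
$\ph\in L^2[0,t]$ there is $\ph'\in L^2[0,t]$, not depending on the major
agent's control, with $\int_0^t\ph\cdot dz_k=\int_0^t\ph'\cdot dz'$. The
independence of $I$ gives $\br\ph\ge\nm{\ph'}_{L^2}$. Therefore
\[
\Big|\int_0^t\ph\cdot\Lambda_k\delta\,ds\Big|
=\Big|\int_0^t\ph'\cdot LS_0\delta\,ds\Big|\le C'\br\ph\nm\delta_{L^2[0,t]},
\]
and
\[
\E\Big(\int_0^t\ph\cdot dz_k^0\Big)^2
\le\nm{\ph'}_{L^2}^2\Big(1+\int_0^t\E|L\xi_0|^2ds\Big)\le C'(1+t)\br\ph^2 .
\]

(b) This follows from Plancherel's theorem and $\nm\ph_{L^2}\le\br\ph$.

(c) Extend $\delta$ by zero beyond $t$, and put
\[
h=(XU_0\delta,\,-l_0^1S_0\delta),\qquad Y=\int_0^\infty h\cdot d(w_0,v_0).
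\]
The covariance of $Y$ with a linear functional of the noises equals the change
in that functional when $(dw_0,dv_0)$ is shifted by $h\,dt$. Since
$(sI-A_0)^{-1}B_0U_0=S_0$, this shift leaves $z_0$ unchanged. With $\al_0=0$ it
therefore leaves $u_0$ unchanged, changes $x_0$ by $S_0\delta$, and changes the
drift of $z_k^0$ by $\Lambda_k\delta$. Hence $Y\perp\mc N$ and
\[
\Big|\int_0^t\ph\cdot\Lambda_k\delta\,ds\Big|=\big|\E[YZ(\ph)]\big|
\le\nm h_{L^2}\br\ph .
\]
Plancherel's theorem bounds $\nm h_{L^2}$ as claimed. \qed

\end{document}
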